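\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{R}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{States of maximum uncertainty for complete sets\\ of mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among pure states, the Shannon entropy of a SIC-POVM is known to be largest at the states that form the measurement. We show that the analogous statement fails for every complete set of mutually unbiased bases, but only by an exponentially small margin. In dimension $d\geq16$ the maximal sum of the $d+1$ entropies lies between $d\ln d+(d-1)e^{-d}$ and $d\ln d+(d-1)e^{-d}(1+6d^{3/2}e^{-d/2})$, and every maximizer is exponentially close to a basis vector. In the certainty relation of S\'anchez-Ruiz the corresponding correction is of order $1/d$. For the standard bases of an odd number $n\geq7$ of qubits we solve the problem exactly: there are $d^3(d+1)$ maximizers, one for each ordered pair of unbiased basis vectors.
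\end{abstract}

No pure state gives uniformly distributed outcomes in all bases of a complete set of mutually unbiased bases (MUBs). How close can it come? In terms of the Shannon entropy, the question asks for the optimal entropic \emph{certainty} relation and for the states that saturate it.

Szymusiak \cite{Szy17} studied such states of maximum uncertainty for general positive operator-valued measures (POVMs). She found them for the highly symmetric POVMs of a qubit and for all symmetric informationally complete (SIC) POVMs, where they are exactly the states forming the measurement. Complete sets of MUBs are covered by these results only for $d=2$, a case that goes back to S\'anchez \cite{San93}. For $d>2$, S\'anchez-Ruiz \cite{San95} proved that the sum of the $d+1$ entropies of a pure state is at most
\begin{equation}\label{SR}
(d+1)\ln d-\frac{(d-1)^2}{d(d-2)}\ln(d-1)=d\ln d+\frac{1+o(1)}{d}.
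\end{equation}
Further certainty relations, for arbitrary families of bases and for designs, have been derived from power sums of the probabilities \cite{Puc15,Ras20}; see also the review \cite{Col17}. To our knowledge, (\ref{SR}) has remained the best bound for complete sets of MUBs in large dimensions.\footnote{A smaller bound is claimed in the preprint \cite{CanGed20}, but it cannot hold in general. For pure states and $d=16$ it is below $43$, while a basis vector gives $16\ln16>44$.}

We prove two results. Theorem \ref{general} concerns every complete set of MUBs in dimension $d\geq16$. It shows that the true correction to $d\ln d$ is $(d-1)e^{-d}$, up to an explicit and exponentially small relative error, and it locates all the maximizers. Theorem \ref{exact} gives the maximizers exactly for the standard MUBs in dimension $2^n$ with $n\geq7$ odd. A quadratic bound of the kind used in \cite{Szy17} supplies the first step. The main new ingredients are an inequality that is asymptotically sharp near the basis vectors (Lemma \ref{stability}) and a rigidity property of phases over a Galois ring (Lemma \ref{rigid}).

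\section{Entropy of a complete set of MUBs}

A \emph{complete set of MUBs} in $\mathbb C^d$, $d\geq 2$, consists of orthonormal bases $B_0,\ldots,B_d$ such that $|\langle b|f\rangle|^2=1/d$ whenever $b$ and $f$ belong to different bases. Such sets exist in all prime power dimensions \cite{WooFie89}. We denote by $\B$ the set of all $d(d+1)$ vectors, and we put
$$N:=d-1$$
throughout. Let $\eta(x):=-x\ln x$, with $\eta(0):=0$. For a unit vector $\psi$ let $H(\psi,B):=\sum_{b\in B}\eta(|\langle b|\psi\rangle|^2)$, and define the \emph{excess entropy}
$$G(\psi):=\sum_{m=0}^dH(\psi,B_m)-d\ln d,\qquad G_{\max}:=\max_{\|\psi\|=1}G(\psi).$$
The normalization is such that $G=0$ on $\B$. The operators $|b\rangle\langle b|/(d+1)$, $b\in\B$, form a POVM. The relative entropy of its outcomes with respect to the uniform distribution equals
\begin{equation}\label{relative}
\widetilde H(\psi)=\frac{\ln d-G(\psi)}{d+1}.
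\end{equation}
Thus the maximizers of $G$ are the states of maximum uncertainty in the sense of \cite{Szy17}.

Put $F(t):=t\ln t-t+1\geq0$ and $t_b:=d|\langle b|\psi\rangle|^2$. Then $H(\psi,B)=\ln d-\frac1d\sum_{b\in B}F(t_b)$, and so
\begin{equation}\label{GF}
G(\psi)=\ln d-\frac1d\sum_{b\in\B}F(t_b)=H(\psi,B_0)-d\,\E F(t).
\end{equation}
Here and below $\E$ is the average over the $d^2$ vectors $f\in\B\setminus B_0$. A complete set of MUBs is a projective 2-design \cite{KlaRot05}, that is,
\begin{equation}\label{design}
\sum_{b\in\B}|b\rangle\langle b|\otimes|b\rangle\langle b|=\mathbb I+\mathrm{SWAP}.
\end{equation}
In particular, $\sum_b t_b^2=2d^2$ and $\sum_b(t_b-1)^2=dN$.

We now examine $G$ relative to one vector $b_0\in\B$. After renumbering the bases, $B_0=\{b_0,\ldots,b_N\}$. Choose the phases so that $\langle b_0|\psi\rangle\geq0$ and $\langle f|b_0\rangle=d^{-1/2}$ for $f\in\B\setminus B_0$. Write
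$$\psi=\sqrt P\,b_0+\xi,\qquad \xi\perp b_0,\qquad p_x:=|\langle b_x|\psi\rangle|^2\quad(x\neq0),\qquad\varepsilon:=\sum_{x\neq0}p_x=1-P.$$
Setting $w=w(f):=\sqrt d\,\langle f|\xi\rangle$, we have $t_f=|\sqrt P+w|^2$. Take the matrix elements of (\ref{design}) between the vectors $b_0\otimes b_0$, $\xi\otimes b_0$ and $\xi\otimes\xi$, and subtract the contribution of $B_0$. This gives
\begin{equation}\label{moments}
\E w=\E w^2=\E w^2\bar w=0,\qquad\E|w|^2=\varepsilon,\qquad\E|w|^4=2\varepsilon^2-\sum_{x\neq0}p_x^2\leq2\varepsilon^2.
\end{equation}
We draw two consequences from these identities.

\begin{Lem}\label{stability}
For every unit vector $\psi$ and every $b_0\in\B$,
$$G(\psi)\leq H(\psi,B_0)-d\varepsilon(1-\sqrt\varepsilon).$$
\end{Lem}

\begin{proof}
We may assume that $\varepsilon>0$. Let $X:=\re w$, so that $t-1=2\sqrt PX+|w|^2-\varepsilon$. By (\ref{moments}) and the Cauchy--Schwarz inequality,
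$$\E X^2=\frac\varepsilon2,\qquad\E[(t-1)X]=\sqrt P\,\varepsilon,\qquad\E X^3=\frac14\re\E w^3\leq\frac{\sqrt2}4\varepsilon^{3/2}.$$
Since $X^2=(|w|^2+\re w^2)/2$ and $\E(|w|^2-\varepsilon)^2\leq\varepsilon^2$, we also get $\E[(|w|^2-\varepsilon)X^2]\leq(1+\sqrt2)\varepsilon^2/2$. Therefore
$$\E[(t-1)X^2]\leq\varepsilon^{3/2}\left(\frac{\sqrt P}{\sqrt2}+\frac{1+\sqrt2}2\sqrt\varepsilon\right)\leq\frac32\varepsilon^{3/2},$$
where the last step uses $P+\varepsilon=1$ and $\frac12+\frac14(1+\sqrt2)^2<\frac94$. Hence $\E[(t+2)X^2]\leq\frac32\varepsilon(1+\sqrt\varepsilon)$.

Next we use the inequality $3(t-1)^2\leq2(t+2)F(t)$, familiar from the proof of Pinsker's inequality \cite{Kem69}. It holds because the difference of the two sides has a double zero at $t=1$ and second derivative $4(\ln t+1/t-1)\geq0$. We obtain
$$P\varepsilon^2=\big(\E[(t-1)X]\big)^2\leq\E\frac{(t-1)^2}{t+2}\cdot\E[(t+2)X^2]\leq\varepsilon(1+\sqrt\varepsilon)\,\E F(t).$$
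Thus $\E F(t)\geq\varepsilon(1-\sqrt\varepsilon)$, and the claim follows from (\ref{GF}).
\end{proof}

Close to $b_0$ there is an exact formula.

\begin{Lem}\label{series}
Let $\psi=\sqrt P\,(b_0-\sum_{x\neq0}u_xb_x)$ with $\sum_x|u_x|<1$, and let $z:=\sqrt d\sum_xu_x\langle f|b_x\rangle$. Then
\begin{equation}\label{expansion}
G(\psi)=\sum_{x\neq0}\eta(p_x)+\eta(P)-d(2\varepsilon+\ln P)-2dP\,\Phi(u),
\end{equation}
where
$$\Phi(u):=\sum_{k\geq3}\frac{\re(\E z^k-\E z^k\bar z)}{k(k-1)}.$$
\end{Lem}

\begin{proof}
We have $t=P|1-z|^2$ and $|z|\leq\sum_x|u_x|<1$. The Taylor series of $(1-z)\ln(1-z)$ gives
$$|1-z|^2\ln|1-z|^2=2\re\bigg[(1-\bar z)\bigg(-z+\sum_{k\geq2}\frac{z^k}{k(k-1)}\bigg)\bigg].$$
As $z=-w/\sqrt P$ and $\E t=1$, it follows from (\ref{moments}) that $\E F(t)=\E[t\ln t]=\ln P+2\varepsilon+2P\Phi(u)$. It remains to apply (\ref{GF}).
\end{proof}

\section{States of maximum uncertainty for arbitrary MUBs and for multiqubit MUBs}

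Our first theorem makes no assumption on how the bases are constructed.

\begin{Th}\label{general}
Every complete set of MUBs in dimension $d\geq2$ satisfies $G_{\max}>(d-1)e^{-d}$. If $d\geq16$, then
\begin{equation}\label{main}
(d-1)e^{-d}<G_{\max}\leq(d-1)e^{-d}(1+\delta_d),\qquad\delta_d:=6d^{3/2}e^{-d/2}.
\end{equation}
Moreover, for $d\geq16$ every maximizer $\psi$ satisfies $|\langle b_0|\psi\rangle|^2>1/2$ for exactly one $b_0\in\B$, and the other vectors $b_1,\ldots,b_{d-1}$ of the same basis satisfy
\begin{equation}\label{flat}
\sum_{x=1}^{d-1}\big(e^{d/2}|\langle b_x|\psi\rangle|-1\big)^2\leq(d-1)\delta_d.
\end{equation}
\end{Th}

\begin{proof}
{\bf Lower bound.} Take $p_x=e^{-d}$ for all $x\neq0$, so that $\varepsilon=Ne^{-d}$. Since $dNe^{-d}<1$, we have $N^2e^{-d}<P$, and Lemma \ref{series} applies. Replacing $u$ by $e^{i\alpha}u$ multiplies $\E z^k$ by $e^{ik\alpha}$ and $\E z^k\bar z$ by $e^{i(k-1)\alpha}$. The mean of $\Phi(e^{i\alpha}u)$ over $\alpha$ is therefore zero, and we can choose the phases so that $\Phi\leq0$. Using $-\ln P\geq\varepsilon+\varepsilon^2/2$ in (\ref{expansion}), we get
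$$G\geq-d\varepsilon-(d+P)\ln P\geq\varepsilon+\left(\frac{d+P}2-1\right)\varepsilon^2>Ne^{-d}.$$

From now on let $d\geq16$ and let $\psi$ be a maximizer. In particular, $G(\psi)>0$.

{\bf Existence of a large overlap.} Suppose that $t_b\leq T:=d/2$ for all $b\in\B$. The function
$$\frac{F(t)}{(t-1)^2}=\int_0^1\frac{1-\lambda}{1+\lambda(t-1)}\,d\lambda$$
is decreasing, so $F(t_b)\geq(t_b-1)^2F(T)/(T-1)^2$. (This is a quadratic Hermite bound as in \cite{Szy17}, with nodes $1,1,T$.) By (\ref{GF}),
$$\ln d-G(\psi)\geq\frac{NF(T)}{(T-1)^2}.$$
For $d=16$ the right-hand side is $15(8\ln8-7)/49>2.9>\ln16$. For $d\geq17$ we use $N>2(T-1)$ to bound it from below by $\ln T-2+\frac{T+1}{T-1}\ln T$. The last term increases with $T$ and exceeds $2.7>2+\ln2$ at $T=8.5$, so the bound again exceeds $\ln d$. In both cases $G(\psi)<0$, a contradiction.

{\bf Localization.} Let $b_0\in\B$ be any vector with $P>1/2$. Then $\varepsilon>0$, since $G(b_0)=0$. We have $\eta(P)\leq\varepsilon$ and $\sum_x\eta(p_x)\leq\varepsilon\ln(N/\varepsilon)$, so Lemma \ref{stability} gives
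$$0<G(\psi)\leq\varepsilon\beta(\sqrt\varepsilon),\qquad\beta(y):=1+\ln N-2\ln y-d(1-y).$$
The function $\beta$ is convex. Its values at $y_1:=\sqrt{3N}e^{-d/2}$ and at $1/\sqrt2$ are
$$1-\ln3+dy_1\qquad\text{and}\qquad1+\ln(2N)-d(1-1/\sqrt2).$$
Both decrease with $d$ for $d\geq16$, and at $d=16$ they are below $-0.05$ and $-0.2$, respectively. Hence $\beta<0$ on $[y_1,1/\sqrt2]$, which forces $\varepsilon<3Ne^{-d}$. Every other $b\in\B$ then has $|\langle b|\psi\rangle|\leq d^{-1/2}+\sqrt\varepsilon<1/2$, so $b_0$ is unique.

{\bf Upper bound.} We now know that $d\varepsilon^{3/2}\leq Ne^{-d}\delta_d$. Applying Lemma \ref{stability} once more, we obtain
$$G(\psi)\leq\sum_{x\neq0}p_x(1-d-\ln p_x)+d\varepsilon^{3/2}\leq e^{-d}\Big(N+N\delta_d-\sum_{x\neq0}F(e^dp_x)\Big).$$
This proves (\ref{main}). Comparison with the lower bound gives $\sum_xF(e^dp_x)\leq N\delta_d$, and (\ref{flat}) follows from $F(t)\geq(\sqrt t-1)^2$.
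\end{proof}

Theorem \ref{general} nearly fixes the moduli of the coordinates of a maximizer. Their phases are governed by $\Phi$, which depends on the particular set of bases. We determine them for the standard multiqubit construction.

Let $d=2^n$, let $\F$ be the field with $d$ elements, and let $\mathcal R$ be the Galois ring $GR(4,n)$. We use the following standard facts \cite{Ham94}. We have $\mathcal R/2\mathcal R=\F$, and there is a multiplicative lift $\F\ni x\mapsto\hat x\in\mathcal R$ with
\begin{equation}\label{teich}
\hat x+\hat y=\widehat{x+y}+2\widehat{\sqrt{xy}}.
\end{equation}
Each $r\in\mathcal R$ is uniquely of the form $\hat a+2\hat c$, and it is a unit exactly when $a\neq0$. The trace $\Tr:\mathcal R\to\mathbb Z_4$ is additive and reduces modulo 2 to the trace $\tr:\F\to\F_2$. Finally, $\sum_{r}i^{\Tr(rr')}=0$ for $r'\neq0$.

The \emph{standard MUBs} \cite{WooFie89,KlaRot04} consist of an orthonormal basis $B_0=\{b_x\}_{x\in\F}$ and the vectors
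$$f_r:=\frac1{\sqrt d}\sum_{x\in\F}i^{\Tr(r\hat x)}b_x,\qquad r\in\mathcal R,$$
grouped into bases by the cosets of $2\mathcal R$. For odd $n$ put $q:=\sqrt{d/2}$ and $\eta_s(y):=\eta\big(y/(1+Ns^2)\big)$, and define
\begin{align*}
S_d(s):={}&\eta_s(1)+N\eta_s(s^2)+\eta_s\Big(\frac{(1-Ns)^2}d\Big)+N\eta_s\Big(\frac{(1+s)^2}d\Big)\\
&+\sum_{\pm}Nq(q\pm1)\,\eta_s\Big(\frac{(1+s\mp qs)^2+q^2s^2}d\Big).
\end{align*}

\begin{Th}\label{exact}
Consider the standard MUBs in dimension $d=2^n$, where $n\geq7$ is odd. The function $S_d$ has a unique maximum point $s_*$ in $[0,1/d]$, and
$$\max_{\|\psi\|=1}\sum_{m=0}^dH(\psi,B_m)=S_d(s_*).$$
The maximizers are exactly the $d^3(d+1)$ states
\begin{equation}\label{states}
\psi_{b,f}:=\frac{(1+s_*)\,b-s_*d\,\langle f|b\rangle f}{\sqrt{1+(d-1)s_*^2}},
\end{equation}
where $(b,f)$ runs over the ordered pairs of vectors of $\B$ belonging to different bases.
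\end{Th}

The proof requires three preliminary observations. The first two are known properties of this construction, and we include their short derivations.

\emph{Gauss sums.} Let $\Gamma(r):=\sum_{x\in\F}i^{\Tr(r\hat x)}=d\langle f_0|f_r\rangle$. Then $\Gamma(0)=d$, and $\Gamma$ vanishes at the other $N$ non-units. For a unit $r$, it is a Gaussian integer with $|\Gamma(r)|^2=2^n$, so for odd $n$ it is one of the numbers $q(\pm1\pm i)$. There are $dN$ units and $\sum_{r\in\mathcal R}\Gamma(r)=d^2$. Therefore
\begin{equation}\label{gauss}
\re\Gamma(r)=\pm q\quad\text{for exactly }Nq(q\pm1)\text{ units }r.
\end{equation}
Let $\psi_s:=(b_0-s\sum_{x\neq0}b_x)/\sqrt{1+Ns^2}$ for real $s$. We have
$$|\langle f_r|\psi_s\rangle|^2=\frac{|1+s-s\Gamma(r)|^2}{d(1+Ns^2)},$$
and so $S_d(s)$ is the sum of the entropies of $\psi_s$.

\emph{Symmetries.} The unitary $Z_r:b_x\mapsto i^{\Tr(r\hat x)}b_x$ fixes $b_0$ and sends $f_{r'}$ to $f_{r+r'}$. The Walsh transform $W:b_x\mapsto f_{2\hat x}$ is a unitary involution. By (\ref{teich}), the function $Q(x):=\Tr\hat x$ satisfies $Q(x+y)=Q(x)+Q(y)+2\tr(xy)$, which gives $\Gamma(\hat a+2\hat c)=\Gamma(1)i^{-Q(c/a)}$ for $a\neq0$. Hence
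$$\langle b_y|Wf_{\hat a+2\hat c}\rangle=d^{-1}\Gamma(1)\,i^{-Q((c+y)/a)}=\mathrm{const}\cdot i^{-Q(y/a)+2\tr(cy/a^2)},$$
so $Wf_{\hat a+2\hat c}$ is proportional to some $f_r$. Thus $W$ and all $Z_r$ permute $\B$ up to phases, and they preserve $G$. The group they generate is transitive on $\B$. Since the $Z_r$ fix $b_0$, it is also transitive on the ordered pairs appearing in (\ref{states}).

\emph{The lowest terms of $\Phi$.} We now have $z=\sum_{x\neq0}u_xi^{-\Tr(r\hat x)}$, and $\E$ is the average over $r\in\mathcal R$. Consequently,
\begin{equation}\label{tuples}
\E z^k=\sum_{\hat x_1+\dots+\hat x_k=0}u_{x_1}\cdots u_{x_k},\qquad
\E z^k\bar z=\sum_{\hat x_1+\dots+\hat x_k=\hat y}u_{x_1}\cdots u_{x_k}\bar u_y,
\end{equation}
with all indices in $\F^*$. By (\ref{teich}) and induction, for any $y\in\F$ the equality $\sum_j\hat x_j=\hat y$ is equivalent to $\sum_jx_j=y$ and $\sum_{j<l}x_jx_l=0$. For odd $n$ the field $\F$ does not contain $\F_4$, so $a^2+ac+c^2=0$ implies $a=c=0$. This has the following consequences.
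\begin{itemize}
\item The sum for $\E z^3$ is empty: take $a=x_1$ and $c=x_2$.
\item The sum for $\E z^4$ contains only the terms with $x_1=x_2=x_3=x_4$: take $a=x_1+x_3$ and $c=x_2+x_3$.
\item In the sum for $\E z^3\bar z$ we have $a:=x_1+x_2\neq0$. With $\tau:=x_1/a$ we get
$$(x_1,x_2,x_3,y)=\big(a\tau,\ a(\tau+1),\ a(\tau^2+\tau),\ a(\tau^2+\tau+1)\big),$$
and every $(a,\tau)\in\Omega:=\F^*\times(\F\setminus\F_2)$ occurs exactly once.
\end{itemize}
For a function $\varphi$ on $\F^*$ with values of modulus one, define
\begin{equation}\label{defV}
\begin{gathered}
R_\varphi(a,\tau):=\varphi(a\tau)\,\varphi(a(\tau+1))\,\varphi(a(\tau^2+\tau))\,\overline{\varphi(a(\tau^2+\tau+1))},\\
V(\varphi):=\sum_{(a,\tau)\in\Omega}\big(1-\re R_\varphi(a,\tau)\big).
\end{gathered}
\end{equation}
The properties of $V$ that we need are proved in Lemma \ref{rigid} in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{exact}]
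Put $\theta:=e^{-d/2}$. Since $d\geq128$, we have $d^6\theta<10^{-15}$. Let $\psi$ be a maximizer. After applying a symmetry, we may assume that the vector singled out in Theorem \ref{general} is $b_0$. By (\ref{flat}), the vector $p=(p_x)_{x\neq0}$ lies in the cube
$$K:=\{p:\ 0.999\,\theta^2\leq p_x\leq1.001\,\theta^2\text{ for all }x\in\F^*\}.$$
Write $u_x=\rho_x\varphi(x)$ with $\rho_x=\sqrt{p_x/P}$. Everywhere on $K$ we have $0.999\,\theta\leq\rho_x\leq1.001\,\theta$, so Lemma \ref{series} applies.

By (\ref{tuples}), $\Phi(u)=\sum_\nu c_\nu\re u^\nu$, where $\nu$ runs over the tuples of indices and $u^\nu$ is the corresponding monomial in $u$ and $\bar u$. Its degree $m_\nu$ is at least 4. There are at most $2N^{m-1}$ tuples of degree $m$, and each has $m^2|c_\nu|\leq m^2/((m-1)(m-2))\leq8/3$. Summing a geometric series, we find that on $K$
\begin{equation}\label{tail}
\sum_{m_\nu\geq k}m_\nu^2\,|c_\nu|\,\rho^\nu\leq6d^{k-1}\theta^k\qquad(4\leq k\leq7).
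\end{equation}

{\bf Phases.} By (\ref{expansion}), $u$ minimizes $\Phi$ among all vectors with the moduli $\rho$. Let $V:=V(\varphi)$. Since $144/(d-2)\leq8/7$, Lemma \ref{rigid}(i) gives
\begin{equation}\label{fourth}
\sum_x\big(1-\re\varphi(x)^4\big)\leq\frac87V.
\end{equation}
The quartic part of $\Phi$ is $\Phi_4=\frac1{12}\re\sum_xu_x^4-\frac16\re\E z^3\bar z$. Therefore
\begin{equation}\label{quartic}
\Phi_4(u)-\Phi_4(\pm\rho)\geq\left(\frac{0.999^4}6-\frac87\cdot\frac{1.001^4}{12}\right)\theta^4V\geq\frac{\theta^4V}{15}.
\end{equation}
If $V\geq1/20$, then (\ref{tail}) and (\ref{quartic}) give $\Phi(u)-\Phi(\rho)\geq\theta^4/300-12d^4\theta^5>0$, which is impossible. So $V<1/20$.

Let $\chi(x)$ be a fourth root of unity nearest to $\varphi(x)$. Both $|\varphi+\chi|$ and $|\varphi^2+\chi^2|$ are at least $\sqrt2$, so (\ref{fourth}) implies that pointwise
$$|\varphi-\chi|\leq\tfrac12|\varphi^4-1|\leq\sqrt V.$$
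Hence $|R_\chi-1|\leq\sqrt{2V}+4\sqrt V<\sqrt2$. The values of $R_\chi$ are fourth roots of unity, so $R_\chi\equiv1$. By Lemma \ref{rigid}(ii), $\chi(x)=\sigma i^{\Tr(r\hat x)}$ for some $\sigma=\pm1$ and $r\in\mathcal R$.

Apply $Z_{-r}$ to $\psi$. This does not change $V$, and afterwards $|\varphi-\sigma|\leq\sqrt V$. For each tuple $\nu$ we then have
$$|\re u^\nu-(\sigma\rho)^\nu|=\tfrac12\rho^\nu|(\sigma\varphi)^\nu-1|^2\leq m_\nu^2\rho^\nu V.$$
Together with (\ref{tail}) and (\ref{quartic}), this yields
$$0\geq\Phi(u)-\Phi(\sigma\rho)\geq V\big(\theta^4/15-6d^4\theta^5\big).$$
The bracket is positive. Thus $V=0$ and $u=\sigma\rho$.

{\bf Moduli.} For $p\in K$ let $G_\sigma(p)$ be the value of (\ref{expansion}) at $u_x=\sigma\sqrt{p_x/P}$. We claim that $G_\sigma$ is strictly concave. Fix a direction $h\neq0$ and put $L:=\max_x|h_x|/p_x$. The derivative of $P$ in this direction has modulus at most $L\varepsilon\leq LP$. We bound the second derivatives of the terms of (\ref{expansion}).
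\begin{itemize}
\item The sum $\sum_x\eta(p_x)$ contributes $-\sum_xh_x^2/p_x\leq-0.999\,\theta^2L^2$.
\item The term $\eta(P)-2d\varepsilon$ is concave, and $-d\ln P$ contributes at most $dL^2\varepsilon^2/P^2\leq2d^3\theta^4L^2$.
\item Each $P\rho^\nu$ is a product of powers of the affine functions $p_x$ and $P$, whose logarithmic derivatives have modulus at most $L$. The moduli of the exponents add up to $m_\nu-1$. Hence its second derivative has modulus at most $m_\nu^2L^2\rho^\nu$. By (\ref{tail}), $-2dP\Phi$ contributes at most $12d^4\theta^4L^2$.
\end{itemize}
The total is negative, which proves the claim. So $G_\sigma$ has a unique maximum point in $K$, and this point must be our $p$. The sets of tuples in (\ref{tuples}) are invariant under multiplication by $\F^*$, and therefore so is $G_\sigma$. By uniqueness all $p_x$ are equal. Thus $\psi=\psi_{\sigma s}$ with $0.999\,\theta\leq s\leq1.001\,\theta$.

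{\bf Sign.} We compute the quintic part of $\Phi$ at the vector $\mathbf 1=(1,\ldots,1)$, where $\bar z=\Gamma(r)-1$. By (\ref{gauss}), the averages of $\re\Gamma^k$ over the units are $1,0,-d,-d^2,-d^2$ for $k=1,\ldots,5$. Using also $|\Gamma|^2=d$, we find that the averages of $\re z^5$ and $\re z^4\bar z$ over the units are $4d^2-10d+4$ and $4-2d$. The non-units contribute $N^5-N$ to each of the two sums. Hence
$$\E z^5=N(d^2-4),\qquad\E z^4\bar z=N(d-2)^2,\qquad\frac{\E z^5}{20}-\frac{\E z^4\bar z}{12}=-\frac{N(d-2)(d-8)}{30}.$$
The terms of even degree cancel in the following difference, so (\ref{tail}) gives
$$\Phi(s\mathbf 1)-\Phi(-s\mathbf 1)\leq-\frac{N(d-2)(d-8)}{15}s^5+12d^6\theta^7<0.$$
Therefore $\sigma=1$.

{\bf Conclusion.} Every maximizer is mapped by a symmetry to $\psi_{s_*}$, where $s_*\in(0,1/d)$ corresponds to the unique maximum point of $G_{+1}$ in $K$. In particular, $s_*$ maximizes $S_d$. If $s\in[0,1/d]$ also maximizes $S_d$, then $\psi_s$ is a maximizer of $G$ with $|\langle b_0|\psi_s\rangle|^2>1/2$. Its vector $p$ lies in $K$ by Theorem \ref{general}, so $s=s_*$.

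Finally, $\psi_{s_*}=\psi_{b_0,f_0}$, and its orbit consists of the states (\ref{states}). They are pairwise distinct. Indeed, a maximizer determines $b$ by Theorem \ref{general}, and for $b=b_0$ the coordinates $u_x=s_*i^{\Tr(r\hat x)}$ determine $f=f_r$. Their number is thus $d(d+1)\cdot d^2$.
\end{proof}

\begin{R}\label{even}
The parity of $n$ matters. For even $n$, the sum for $\E z^3$ in (\ref{tuples}) consists of the $2N$ triples $(x,\zeta x,\zeta^2x)$ with $\zeta\in\F_4\setminus\F_2$. For $p_x=e^{-d}$ and $s=\sqrt{p_x/P}$ we get $\Phi(-s\mathbf 1)=-Ns^3/3+O(d^3s^4)$. By (\ref{expansion}),
$$G_{\max}\geq(d-1)e^{-d}\left(1+\big(\tfrac23+o(1)\big)d\,e^{-d/2}\right)$$
as $d\to\infty$ through the powers of 4. Hence the relative error $\delta_d$ in Theorem \ref{general} is optimal up to a factor $O(\sqrt d)$.
\end{R}

\section{MUBs, SIC-POVMs and coherence}

Table \ref{bounds} compares Theorem \ref{general} with the bound (\ref{SR}). Already for four qubits the upper bound on the excess entropy drops by more than four orders of magnitude.

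\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
dimension & lower bound (\ref{main}) & upper bound (\ref{main}) & upper bound from (\ref{SR})\\\hline\hline
$16$ & $1.68\cdot10^{-6}$ & $1.91\cdot10^{-6}$ & $0.0525$\\
$32$ & $3.925\cdot10^{-13}$ & $3.927\cdot10^{-13}$ & $0.0282$\\\hline
$d\to\infty$ & $\sim de^{-d}$ & $\sim de^{-d}$ & $\sim1/d$
\end{tabular}
\caption{Bounds on $G_{\max}$ for an arbitrary complete set of MUBs, rounded outwards.}\label{bounds}
\end{table}

For a SIC-POVM the minimum relative entropy over pure states is $\ln d-\frac{d-1}d\ln(d+1)$ \cite{Szy17}, which equals $(\ln d-1+o(1))/d$. For a complete set of MUBs, (\ref{relative}) and (\ref{main}) give
$$\min_{\|\psi\|=1}\widetilde H(\psi)=\frac{\ln d-(d-1)e^{-d}(1+O(\delta_d))}{d+1}.$$
The two values agree to leading order, but the optimal configurations differ. Each vector of a SIC-POVM is itself optimal, whereas a vector of $\B$ never is. In the setting of Theorem \ref{exact} it is surrounded by $d^2$ optimal states at distance about $\sqrt d\,e^{-d/2}$, each displaced directly away from one of the vectors unbiased to it.

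Our bounds also have a consequence for mixed states. The relative entropy of coherence of a state $\varrho$ in a basis is the Shannon entropy of its outcomes minus the von Neumann entropy of $\varrho$. Cheng and Hall \cite{CheHal15} used the relation of S\'anchez-Ruiz to bound the sum of these coherences over a complete set of MUBs. The sum is convex in $\varrho$, so its maximum over all states is attained at a pure state and equals $d\ln d+G_{\max}$. Theorems \ref{general} and \ref{exact} therefore apply to this maximum as well.

The upper bound in Theorem \ref{general} does not cover $3\leq d\leq15$. For $d>2$ we also leave open the exact maximizers outside the setting of Theorem \ref{exact}, including those for $d=8$, for $d=32$ and for an even number of qubits.

\appendix
\section{Rigidity of the phases}\label{app}

\begin{Lem}\label{rigid}
Let $d=2^n$ with $n\geq3$ odd, let $\varphi:\F^*\to\mathbb C$ have modulus one, and let $V(\varphi)$ be given by (\ref{defV}).
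\begin{itemize}
\item[(i)] We have $\displaystyle\sum_{x\in\F^*}\big(1-\re\varphi(x)^4\big)\leq\frac{144}{d-2}V(\varphi)$.
\item[(ii)] If $V(\varphi)=0$, then $\varphi(x)=\sigma i^{\Tr(r\hat x)}$ for some $\sigma=\pm1$ and $r\in\mathcal R$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Write $R=R_\varphi$, and define on $\Omega$ the function
$$Y(a,\tau):=\big(\varphi(a)\varphi(a\tau)\varphi(a(\tau+1))\big)^2.$$
Let $A$, $B$ and $C$ be the elements of the group ring $\mathbb Z[\F^*]$ given by $\tau$, $\tau+1$ and $\tau^2+\tau+1$. The map $\sum_xn_x[x]\mapsto\prod_x\varphi(ax)^{n_x}$ turns sums into products. It sends $A+B+AB-C$ to $R(a,\tau)$ and $2(1+A+B)$ to $Y(a,\tau)$. Since squaring is an automorphism of $\F$, it sends $A^2+B^2+A^2B^2-C^2$ to $R(a,\tau^2)$. The identities
\begin{align*}
2AB(1+A+B)&=(A+B+AB+C)(A+B+AB-C)-(A^2+B^2+A^2B^2-C^2),\\
4AB&=2(A+B+AB-C)+2(1+AB+C)-2(1+A+B)
\end{align*}
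therefore give, with $\mu:=\tau^2+\tau\notin\F_2$,
\begin{align}
Y(a\mu,\tau)&=R(a\tau,\tau)\,R(a(\tau+1),\tau)\,R(a\mu,\tau)\,R(a(\mu+1),\tau)\,\overline{R(a,\tau^2)},\label{id1}\\
\varphi(a\mu)^4&=R(a,\tau)^2\,Y(a,\mu)\,\overline{Y(a,\tau)}.\label{id2}
\end{align}

Let $\|\cdot\|$ be the $\ell^2$ norm on $\Omega$, so that $\|R-1\|^2=2V(\varphi)$. Recall that $|\prod_j\omega_j-1|\leq\sum_j|\omega_j-1|$ for numbers of modulus one. Each change of arguments in (\ref{id1}) is a bijection of $\Omega$, and hence $\|Y-1\|\leq5\|R-1\|$.

The map $\tau\mapsto\mu$ is two-to-one from $\F\setminus\F_2$ onto the nonzero elements of trace zero. Moreover, $Y(a,\tau+1)=Y(a,\tau)$, and each pair $\{\tau,\tau+1\}$ contains exactly one element of trace zero, because $\tr1=1$. So the function $(a,\tau)\mapsto Y(a,\mu)-1$ has the same norm as $Y-1$. Now (\ref{id2}) yields
$$(d-2)\sum_{x\in\F^*}|\varphi(x)^4-1|^2\leq(2+5+5)^2\|R-1\|^2,$$
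which is (i).

(ii) If $R\equiv1$, then $Y\equiv1$ and $\varphi^4\equiv1$ by (\ref{id1}) and (\ref{id2}). Thus $\varphi^2$, extended by the value 1 at zero, is an additive character $x\mapsto(-1)^{\tr(cx)}$. Dividing $\varphi$ by $i^{\Tr(\hat c\hat x)}$ does not change $R$. We may therefore assume that $\varphi=(-1)^\kappa$ with $\kappa:\F^*\to\F_2$, and it suffices to show that $\kappa$ is the restriction of an affine function.

Expand $\kappa(x)=\sum_{j=0}^{d-2}\gamma_jx^j$ with $\gamma_j\in\F$. The functions $a\mapsto a^j$ are linearly independent on $\F^*$. Hence $R\equiv1$ implies that, whenever $\gamma_j\neq0$,
\begin{equation}\label{monomial}
\tau^j+(\tau+1)^j=(\tau^2+\tau)^j+(\tau^2+\tau+1)^j
\end{equation}
for all $\tau\notin\F_2$. If $j>0$, this holds for $\tau\in\F_2$ as well.

Suppose that such a $j$ equals $\sum_{l\in J}2^l$ with $|J|\geq2$. Since $j<d-1$, we have $|J|<n$. Squaring (\ref{monomial}) shifts $J$ cyclically modulo $n$, so we may assume that $n-2\in J$ and $n-1\notin J$. Put $X_l:=\tau^{2^l}$. The squarefree monomials in $X_0,\ldots,X_{n-1}$ are the powers $\tau^m$ with $0\leq m<d$, so they are linearly independent functions on $\F$. Any other monomial reduces to a squarefree one of smaller degree by the relations $X_l^2=X_{l+1}$, with indices modulo $n$.

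The left-hand side of (\ref{monomial}) is $\prod_{l\in J}X_l+\prod_{l\in J}(X_l+1)$. This polynomial does not involve $X_{n-1}$, and its part of top degree $|J|-1$ is $\sum_{k\in J}\prod_{l\in J\setminus\{k\}}X_l$. The right-hand side arises from it by the substitution $X_l\mapsto X_l+X_{l+1}$. In the lexicographic order with $X_{n-1}>\dots>X_0$, its largest monomial of degree $|J|-1$ is
$$\prod_{l\in J\setminus\{\min J\}}X_{l+1},$$
with coefficient 1. This monomial is squarefree and contains $X_{n-1}$. Having top degree, it cannot be cancelled by the reduction of other monomials. This contradicts (\ref{monomial}).

So only $j=0$ and powers of 2 occur, and $\kappa-\gamma_0$ is additive. For distinct $x,y\in\F^*$ we get $\gamma_0=\kappa(x)+\kappa(y)+\kappa(x+y)\in\F_2$. Hence $\kappa(x)=\gamma_0+\tr(c'x)$ for some $c'\in\F$, which proves (ii).
\end{proof}

\end{document}
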